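\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\GF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Supersingular curves and sextic trinomials]
{Supersingular genus-two curves and \\ sextic trinomials in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a finite field of characteristic~$3$. Up to quadratic twist, the
supersingular genus-$2$ curves over $k$ are the curves $y^2=x^6+bx+c$ with
$b\neq0$. We show that the Weil polynomial of such a curve can be read off,
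up to twist, from the factorization of $x^6+bx-c$, and we determine the ways
in which this trinomial can factor. We obtain a short and elementary proof
of Howe's classification of the Weil polynomials of supersingular genus-$2$
curves over~$k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Over a finite field of characteristic~$3$, every supersingular genus-$2$
curve is, up to quadratic twist, of the form $y^2=x^6+bx+c$. We show that the
middle coefficient of the Weil polynomial of this curve is a linear function
of the number of rational roots of the companion trinomial $x^6+bx-c$.

This identity bears on the problem of deciding which isogeny classes of
abelian surfaces over finite fields contain Jacobians. The solution of that
problem was completed by Howe, Nart, and Ritzenthaler~\cite{HNR}. For
supersingular classes in small characteristic they rely on the work of
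Maisner and Nart~\cite{MaisnerNart} in characteristic~$2$ and of
Howe~\cite{Howe} in characteristic~$3$. We give a new proof of Howe's result:

\begin{theorem}[Howe]
\label{T:main}
Let $q=3^d$. For odd $d$, a polynomial is the Weil polynomial of a
supersingular genus-$2$ curve over $\GF_q$ if and only if it is on the
following list\textup{:}
\begin{enumerate}
\item $(x^2+q)(x^2-sx+q)$, where $s=\pm\sqrt{3q}$\textup{;}
\item $(x^2+q)^2$, provided that $q>3$\textup{;}
\item $x^4+q^2$\textup{;}
\item $x^4+qx^2+q^2$\textup{;}
\item $x^4-2qx^2+q^2$, provided that $q>3$.
\end{enumerate}
For even $d$, the corresponding list is\textup{:}
\begin{enumerate}
\item $(x^2-2sx+q)(x^2+sx+q)$, where $s=\pm\sqrt q$\textup{;}
\item $(x^2-sx+q)^2$, where $s=0$ or $s=\pm\sqrt q$\textup{;}
\item $(x^2-2sx+q)^2$, where $s=\pm\sqrt q$, provided that $q>9$\textup{;}
\item $x^4+q^2$\textup{;}
\item $x^4-sx^3+qx^2-sqx+q^2$, where $s=\pm\sqrt q$.
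\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in~\cite{Howe}. It uses Igusa
invariants, the moduli space of triple covers of a supersingular elliptic
curve, the twists of that elliptic curve, and the list of supersingular
isogeny classes of abelian surfaces. The classes are then realized or excluded
case by case, with separate computations for $q=3$ and $q=9$. Cardona and
Nart~\cite{CardonaNart} later showed that in odd characteristic the Galois
action on the Weierstrass points of a supersingular genus-$2$ curve nearly
determines its Weil polynomial, but their argument takes the classification
in~\cite{HNR} as an input.

Our proof needs none of these ingredients. We use quadratic Gauss sums to
compute the Weil polynomial from the factorization of the companion
trinomial, and we use the lines on a quadric surface to produce all of the
possible factorizations at once. The eleven partitions of $6$ account for all
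of the polynomials in Theorem~\ref{T:main}. The three exceptions for small $q$
have a common cause, which is that a separable trinomial $x^6+bx+c$ cannot
split completely over~$\GF_9$.

In Section~\ref{S:basic} we derive the trinomial normal form. In
Section~\ref{S:count} we compute the Weil polynomial of a curve in this form,
and in Section~\ref{S:factor} we determine how the trinomials can factor. We
deduce Theorem~\ref{T:main} in Section~\ref{S:Weil}.

\subsubsection*{Notation}
Throughout, $k=\GF_q$ with $q=3^d$, and $\kbar$ is an algebraic closure
of~$k$. Cubing is an automorphism of $k$, whose inverse we write as
$z\mapsto z^{1/3}$. We let $\chi$ be the quadratic character of $k$, with
$\chi(0)=0$, and we put
\[\eps=\chi(-1)=(-1)^d.\]
We write the Weil polynomial of a genus-$2$ curve $C$ over $k$ as
$x^4+a_1x^3+a_2x^2+qa_1x+q^2$, so that
\begin{equation}
\label{EQ:points}
\#C(\GF_q)=q+1+a_1 \qquad\text{and}\qquad \#C(\GF_{q^2})=q^2+1+2a_2-a_1^2.
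\end{equation}
Passing to the quadratic twist of $C$ replaces $(a_1,a_2)$ with $(-a_1,a_2)$.

\subsubsection*{Acknowledgments}
Several ideas below come from earlier work. Up to a translation of $x$, the
normal form of Section~\ref{S:basic} appears in~\cite[\S2]{Howe}. The parity
argument in Section~\ref{S:factor} is Pellet's~\cite{Pellet}, and it is applied
to these sextics in~\cite[\S5]{Howe}; the projective line with an action of
$\PSL_2(\GF_9)\cong A_6$ that is used there is a forerunner of our family of
lines. Reading a zeta function from the factorization of an auxiliary
polynomial is the method of~\cite{MaisnerNart} in characteristic~$2$. After a
change of variable, the exponential sums in Section~\ref{S:count} are those
attached to $t^5+at$. They belong to families studied by Katz~\cite{Katz} and
by Guralnick, Katz, and Tiep~\cite{GKT}, who connect them with $\SL_2(\GF_9)$
and with the permutation representation of $A_6$, respectively. Summing over
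monic quadratics is the device used in the usual proof of the Hasse--Davenport
relation, and removing terms from a polynomial by making traces vanish is a
classical method associated with Hermite and Joubert (see~\cite{Kraft}). We
assume no results from the works named in this paragraph.

\section{A normal form for supersingular genus-two curves}
\label{S:basic}

In this section we find equations for the supersingular genus-$2$ curves
over~$k$. We use the standard criterion: a genus-$2$ curve is supersingular if
and only if its $3$-rank is $0$, and this holds if and only if the Cartier
operator $\calC$ is nilpotent on the space of regular differentials
(see~\cite{Yui}, with the corrections in~\cite{AchterHowe}). Recall that
$\calC$ is additive and that for all functions $u$ and $x$ and all
differentials $\omega$ we have
\[\calC(u^3\omega)=u\,\calC(\omega),\qquad
  \calC(dx)=\calC(x\,dx)=0,\qquad \calC(x^2\,dx)=dx.\]

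\begin{lemma}
\label{L:normal}
Up to $k$-isomorphism, the supersingular genus-$2$ curves over $k$ are exactly
the curves $y^2=\lambda(x^6+bx+c)$ with $\lambda,b\in k^*$ and $c\in k$.
\end{lemma}

\begin{proof}
Consider a curve $y^2=f$, where $f=\sum c_ix^i\in k[x]$ is separable of degree
$5$ or~$6$. Its regular differentials have basis $dx/y$ and $x\,dx/y$. Writing
$1/y=f/y^3$, we find that
\begin{equation}
\label{EQ:Cartier}
\calC\Bigl(\frac{dx}{y}\Bigr)=\bigl(c_2^{1/3}+c_5^{1/3}x\bigr)\frac{dx}{y}
\qquad\text{and}\qquad
\calC\Bigl(\frac{x\,dx}{y}\Bigr)=\bigl(c_1^{1/3}+c_4^{1/3}x\bigr)\frac{dx}{y}.
\end{equation}
The polynomial $\lambda(x^6+bx+c)$ has derivative $\lambda b$, so it is
separable exactly when $\lambda b\neq0$. In that case~\eqref{EQ:Cartier} gives
$\calC^2=0$, so the curves in the lemma are supersingular of genus~$2$.

Conversely, let $C$ be a supersingular genus-$2$ curve over~$k$. Choose a
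$k$-basis $\omega_0,\omega_1$ of its regular differentials with
$\calC(\omega_0)=0$. The function $x=\omega_1/\omega_0$ has degree~$2$, so $C$
has a model $y^2=f(x)$ as above. The differentials $\omega_0$ and $dx/y$ are
proportional, because the divisor of each is the polar divisor of~$x$.
Thus~\eqref{EQ:Cartier} gives $c_2=c_5=0$, and then the nilpotence of $\calC$
gives $c_4=0$. Hence $f=\lambda(x^6+ax^3+bx+c)$ with $\lambda b\neq0$.
Replacing $x$ with $x+a^{1/3}$ removes the cubic term.
\end{proof}

\section{Point counts and the companion trinomial}
\label{S:count}

In this section we prove the identity on which our argument rests. For
$z\in k$ let $\psi(z)=\exp\bigl(2\pi i\Tr_{k/\GF_3}(z)/3\bigr)$, and note that
$\psi(z^3)=\psi(z)$. Let $G=\sum_t\chi(t)\psi(t)$ be the quadratic Gauss sum.
(Sums run over $k$ unless we indicate otherwise.) We need only the elementary
facts~\cite[Ch.~5]{LN} that $G\neq0$ and that
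\begin{equation}
\label{EQ:Gauss}
\sum_x\chi(x)\psi(zx)=\chi(z)G
\qquad\text{and}\qquad
\sum_x\psi(tx^2+zx)=\chi(t)G\,\psi(-z^2/t)
\end{equation}
for $z\in k$ and $t\in k^*$. In the second formula we have used that $4=1$
in~$k$.

\begin{theorem}
\label{T:count}
Let $C$ be the curve $y^2=x^6+bx+c$ over $k$, where $b\neq0$. Let $n_j$ be the
number of monic irreducible factors of degree $j$ of $x^6+bx-c$ over~$k$. Then
\[\frac{a_2}{q}=1+\eps(n_1-1)
\qquad\text{and}\qquad
\frac{2a_1^2}{q}=\Bigl(\frac{a_2}{q}\Bigr)^2+2-n_1-2n_2.\]
\end{theorem}

\begin{proof}
Put $f_\pm(x)=x^6+bx\pm c$ and $h_\pm(t)=\pm ct^3-b^2t^5$. Since
$\psi(t^3x^6)=\psi(tx^2)$, the second formula in~\eqref{EQ:Gauss} shows that
for $t\in k^*$ we have
\begin{equation}
\label{EQ:key}
\sum_x\psi\bigl(t^3f_\pm(x)\bigr)=\sum_x\psi(tx^2+bt^3x\pm ct^3)
=\chi(t)G\,\psi\bigl(h_\pm(t)\bigr).
\end{equation}
We will use this equation once with each sign.

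First take the plus sign, multiply by $\chi(t^3)=\chi(t)$, and sum over
$t\in k^*$. By the first formula in~\eqref{EQ:Gauss}, the result is
\[G\sum_x\chi\bigl(f_+(x)\bigr)=G\sum_{t\neq0}\psi\bigl(h_+(t)\bigr).\]
The curve $C$ has two rational points at infinity, so
\[\#C(\GF_q)=q+2+\sum_x\chi\bigl(f_+(x)\bigr)=q+1+\sum_t\psi\bigl(h_+(t)\bigr).\]
The same holds over $\GF_{q^2}$, with the character $z\mapsto\psi(z+z^q)$ in
place of~$\psi$. Therefore~\eqref{EQ:points} gives
\[2a_2=a_1^2+(2a_2-a_1^2)
=\sum_{t_1,t_2}\psi\bigl(h_+(t_1)+h_+(t_2)\bigr)
+\sum_{t\in\GF_{q^2}}\psi\bigl(h_+(t)+h_+(t^q)\bigr).\]
Together, the pairs $(t_1,t_2)$ and $(t,t^q)$ in these two sums list the roots
of each monic quadratic over $k$ exactly twice. (A quadratic with a double
root occurs once in each sum.) Such a quadratic can be written uniquely as
$(x-u)^2-v$ with $u,v\in k$, and its roots $t_1,t_2=u\pm\sqrt v$ satisfy
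\[t_1^3+t_2^3=-u^3\qquad\text{and}\qquad
t_1^5+t_2^5=2u^5+20u^3v+10uv^2=u^5+u(v+u^2)^2.\]
Thus $h_+(t_1)+h_+(t_2)=h_-(u)-b^2u(v+u^2)^2$, and so
\[a_2=\sum_u\psi\bigl(h_-(u)\bigr)\sum_v\psi\bigl(-b^2u(v+u^2)^2\bigr).\]
The inner sum is $q$ if $u=0$, and is $\chi(-u)G=\eps\chi(u)G$ otherwise. Now
we use~\eqref{EQ:key} with the minus sign to obtain
\[a_2=q+\eps\sum_x\sum_{u\neq0}\psi\bigl(u^3f_-(x)\bigr)=q+\eps(qn_1-q);\]
the last equality holds because the sum over $u$ is $q-1$ if $f_-(x)=0$ and is
$-1$ otherwise. This proves the first formula of the theorem.

Apply this formula over $\GF_{q^2}$, where $-1$ is a square and $f_-$ has
$n_1+2n_2$ roots. We find that the Weil polynomial $P_2$ of $C$ over
$\GF_{q^2}$ has middle coefficient $q^2(n_1+2n_2)$. On the other hand, the
roots of $P_2$ are the squares of the roots of the Weil polynomial over~$k$,
so
\[P_2(x^2)=(x^4+a_2x^2+q^2)^2-a_1^2x^2(x^2+q)^2.\]
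Comparing coefficients of $x^4$ gives $q^2(n_1+2n_2)=a_2^2+2q^2-2qa_1^2$,
which is the second formula.
\end{proof}

\begin{remark}
The change in the sign of $c$ matters. Over $\GF_3$ the polynomial $x^6+x+1$
has a root, while $x^6+x-1$ is irreducible. For the curve $y^2=x^6+x+1$ the
theorem gives $a_2=6$ and $a_1=\pm3$, and indeed this curve has $7$ rational
points.
\end{remark}

\section{Factorizations of sextic trinomials}
\label{S:factor}

In this section we determine how a separable trinomial $x^6+bx+c$ can factor
over~$k$. The \emph{type} of a separable sextic is the partition of $6$ given
by the degrees of its irreducible factors, or equivalently the cycle type of
the $q$-power Frobenius on its roots. For instance, a sextic of type $1^2\,4$
has two linear factors and one irreducible quartic factor.

We will use some standard facts about quadric surfaces. A nondegenerate
quadratic form over $k$ is determined by its rank and the square class of its
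determinant~\cite[Ch.~IV, \S1.7]{Serre}. A form of rank $4$ and determinant
$\delta$ therefore defines a quadric isomorphic to
$z_1z_2=z_3^2-\delta z_4^2$. Over $\kbar$ the lines on this quadric fall into
two \emph{rulings}. Distinct lines in the same ruling are disjoint, and lines
in opposite rulings meet in exactly one point. If $\delta$ is a square in~$k$,
then the quadric is $\PP^1\times\PP^1$ over $k$, and each ruling contains
$q+1$ lines defined over~$k$. If $\delta$ is not a square, then the $q$-power
Frobenius exchanges the rulings.

\begin{theorem}
\label{T:factor}
Let $\sigma\in S_6$. The cycle type of $\sigma$ is the type of some polynomial
$x^6+bx+c\in k[x]$ with $b\neq0$ if and only if both of the following
hold\textup{:}
\begin{itemize}
\item[(a)] $\sgn\sigma=\eps$\textup{;}
\item[(b)] if $q=9$ then the type is not $1^6$, and if $q=3$ then it is
neither $1^4\,2$ nor~$2^3$.
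\end{itemize}
\end{theorem}

\begin{proof}
\emph{Necessity.}
Suppose that $g=x^6+bx+c$, with $b\neq0$, has roots $r_1,\dots,r_6$ with
$r_i^q=r_{\sigma(i)}$. The product $\Delta=\prod_{i<j}(r_i-r_j)$ satisfies
$\Delta^q=(\sgn\sigma)\Delta$ and $\Delta^2=-\prod_i g'(r_i)=-b^6$. So $\sigma$
is even if and only if $-1$ is a square in~$k$, which is~(a).

If (b) failed, then $g$ would have six distinct roots in~$\GF_9$. Negation has
only five orbits on $\GF_9$, so there would be two roots $\pm z$ with
$z\neq0$. This is impossible, because $g(z)-g(-z)=2bz\neq0$.

\emph{Sufficiency.}
Give $\kbar^{\,6}$ the dot product $r\cdot s=\sum r_is_i$. The vector
$\one=(1,\dots,1)$ is isotropic, so $W=\one^\perp/\kbar\one$ is a
nondegenerate quadratic space of dimension~$4$. Let $Q\subset\PP(W)$ be the
quadric $r\cdot r=0$. Let $F$ be the map that cubes each coordinate; it acts
semilinearly on $W$ and preserves~$Q$.

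For any $\sigma\in S_6$, let
\[V=\{\,r\in\kbar^{\,6}: r_i^q=r_{\sigma(i)}\text{ for all }i\,\}.\]
Each cycle of $\sigma$ of length $m$ contributes to $V$ a copy of $\GF_{q^m}$,
embedded by $z\mapsto(z,z^q,\dots,z^{q^{m-1}})$. Thus $V$ is a $k$-vector
space with $V\otimes_k\kbar=\kbar^{\,6}$. It contains $\one$, and the dot
product on $V$ takes values in~$k$. So
$W_\sigma=(V\cap\one^\perp)/k\one$ is a $k$-form of $W$, and it defines a
model $Q_\sigma$ of $Q$ over~$k$.

Let $M$ be a matrix whose rows form a basis of~$V$. The form on $V$ has
determinant $(\det M)^2$, and $(\det M)^q=(\sgn\sigma)\det M$, so this
determinant is a square in $k$ exactly when $\sigma$ is even. Now $V$ is
isometric to the orthogonal sum of $W_\sigma$ and a hyperbolic plane, and a
hyperbolic plane has determinant~$-1$. Therefore
\begin{equation}
\label{EQ:det}
\text{the determinant of $W_\sigma$ is a square in $k$}
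\iff \sgn\sigma=\eps.
\end{equation}
In particular, the case $q=3$ and $\sigma=1$ shows that $F$ exchanges the two
rulings of~$Q$.

Now suppose that $\sigma$ satisfies (a) and (b), and fix one of the rulings.
By~\eqref{EQ:det}, it contains $q+1$ lines $L$ that are $k$-rational on
$Q_\sigma$. For each such $L$, the line $F(L)$ lies in the opposite ruling,
and it is also $k$-rational because $F(V)=V$. So $L$ and $F(L)$ meet in a
single $k$-rational point $P_L$. The $q+1$ points $P_L$ are distinct, because
the lines $L$ are disjoint.

Represent $P_L$ by a vector $r\in V\cap\one^\perp$. Both $P_L$ and $F(P_L)$
lie on the line $F(L)\subset Q$, so $r\cdot r=r\cdot F(r)=0$. In other words,
the power sums $p_j=\sum r_i^j$ satisfy
\[p_1=p_2=p_4=0.\]
Newton's identities $e_1=p_1$, $\,2e_2=e_1p_1-p_2$, and
$4e_4=e_3p_1-e_2p_2+e_1p_3-p_4$ show that the elementary symmetric functions
$e_1$, $e_2$, and $e_4$ of the $r_i$ vanish as well. Thus
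\[g=\prod_i(x-r_i)=x^6+ax^3+bx+c,\]
where $a,b,c\in k$ because $r\in V$. After replacing $r$ with
$r-a^{1/3}\one$, which lies in $V$ and represents the same point, we may
assume that $a=0$. If $b\neq0$, then $g$ is separable and Frobenius permutes
its roots by $\sigma$, so $g$ is the trinomial we want.

If $b=0$, then $g=(x^2+c^{1/3})^3$, so three of the $r_i$ are equal to some
$z$ and the other three to~$-z$. Here $z\neq0$, because $r$ is nonzero in~$W$.
This splits $\{1,\dots,6\}$ into an unordered pair of triples. The splitting
determines $P_L$, and it is preserved by $\sigma$ because
$r_{\sigma(i)}=r_i^q$. Since there are $q+1$ points $P_L$, it is enough to
show that $\sigma$ preserves at most $q$ splittings.

There are ten splittings in all, so this is clear if $q>9$. If $q=9$, then
$\sigma\neq1$ by~(b), and $S_6$ acts faithfully on the ten splittings (the
kernel is a normal subgroup that contains no $3$-cycle). If $q=3$, then by (a)
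and (b) the type of $\sigma$ is $1^2\,4$, $\,1\,2\,3$, or $6$, and $\sigma$
preserves $0$, $1$, or $1$ splittings, respectively.
\end{proof}

\section{Weil polynomials of supersingular genus-two curves}
\label{S:Weil}

In this section we combine the preceding results.

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
By Lemma~\ref{L:normal}, the supersingular genus-$2$ curves over $k$ are the
curves $y^2=x^6+bx+c$ with $b\neq0$, together with their quadratic twists. As
$b$ and $c$ vary, the companion trinomial $x^6+bx-c$ takes on exactly the
types allowed by Theorem~\ref{T:factor}. For odd $d$ these are the five odd
cycle types, with $1^4\,2$ and $2^3$ omitted when $q=3$. For even $d$ they are
the six even cycle types, with $1^6$ omitted when $q=9$.

For each type, Theorem~\ref{T:count} gives $a_2$ and $a_1^2$, and both signs
of $a_1$ occur because we may pass to the quadratic twist. The results are
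shown in Tables~\ref{Table:odd} and~\ref{Table:even}, whose last columns are
the two lists in Theorem~\ref{T:main}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c||c|c|l|}
\hline
Type of $x^6+bx-c$ & $n_1$ & $n_2$ & $a_2/q$ & $a_1^2/q$ & Weil polynomial\\
\hline\hline
$6$                       & $0$ & $0$ & $2$  & $3$ & $(x^2+q)(x^2-sx+q)$\\ \hline
$2^3$ \hfill (if $q>3$)   & $0$ & $3$ & $2$  & $0$ & $(x^2+q)^2$\\ \hline
$1^2\,4$                  & $2$ & $0$ & $0$  & $0$ & $x^4+q^2$\\ \hline
$1\,2\,3$                 & $1$ & $1$ & $1$  & $0$ & $x^4+qx^2+q^2$\\ \hline
$1^4\,2$ \hfill (if $q>3$)& $4$ & $1$ & $-2$ & $0$ & $x^4-2qx^2+q^2$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The Weil polynomials of $y^2=x^6+bx+c$ and its quadratic twist when
$d$ is odd. Here $s=\pm\sqrt{3q}$.}
\label{Table:odd}
\end{table}

\begin{table}[ht]
\centering
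\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c||c|c|l|}
\hline
Type of $x^6+bx-c$ & $n_1$ & $n_2$ & $a_2/q$ & $a_1^2/q$ & Weil polynomial\\
\hline\hline
$3^2$                   & $0$ & $0$ & $0$ & $1$  & $(x^2-2sx+q)(x^2+sx+q)$\\ \hline
$1^2\,2^2$              & $2$ & $2$ & $2$ & $0$  & $(x^2+q)^2$\\ \hline
$1^3\,3$                & $3$ & $0$ & $3$ & $4$  & $(x^2-sx+q)^2$\\ \hline
$1^6$ \hfill (if $q>9$) & $6$ & $0$ & $6$ & $16$ & $(x^2-2sx+q)^2$\\ \hline
$2\,4$                  & $0$ & $1$ & $0$ & $0$  & $x^4+q^2$\\ \hline
$1\,5$                  & $1$ & $0$ & $1$ & $1$  & $x^4-sx^3+qx^2-sqx+q^2$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The Weil polynomials of $y^2=x^6+bx+c$ and its quadratic twist when
$d$ is even. Here $s=\pm\sqrt{q}$.}
\label{Table:even}
\end{table}

\end{document}
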